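\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\sfC}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

\title{Nodal Curves with Prescribed Multiple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count nodal curves with points of prescribed multiplicity in a sufficiently ample linear system on any smooth projective surface. A point of multiplicity $m$ changes the G\"ottsche--Yau--Zaslow generating function by a universal series $H_m(q)$, for which we obtain an explicit determinantal formula. We show that $H_m$ is a quasimodular form of weight at most $4m$. This proves the unrefined form of a conjecture of G\"ottsche and Kikwai.
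\end{abstract}

\section{Introduction}

The G\"ottsche--Yau--Zaslow formula was conjectured in \cite{Go} and proved in \cite{Tz}; see also \cite{KST} and the recent account \cite{BD}. It counts nodal curves in a sufficiently ample linear system on a surface. In this paper we count nodal curves which also have given multiplicities at given points.

G\"ottsche and Kikwai \cite{GK} conjectured that a point of multiplicity $m$ contributes a universal series $H_m$ to the formula, and that this series is quasimodular. They found candidates for small $m$ by computer and raised the problem of determining $H_m$ for all $m$. We prove the conjecture for counts of complex curves and determine every $H_m$. This section states the results and outlines the proof.

\subsection{Content of the Paper}

Let $S$ be a smooth connected projective complex surface with canonical class $K$, and let $L$ be a line bundle on $S$. Fix distinct points $p_1,\dots,p_r$ and positive integers $\bm=(m_1,\dots,m_r)$. Put
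$$
|\bm|=\sum_i m_i,\qquad M=\sum_i \frac{m_i(m_i+1)}{2}.
$$

\begin{defn}
Take a general $\delta$-dimensional linear subsystem of $|L\otimes\fm_{p_1}^{m_1}\cdots\fm_{p_r}^{m_r}|$. Let $N_\delta(S,L;\bm)$ be the number of its curves which have an ordinary $m_i$-fold point at each $p_i$, have $\delta$ nodes elsewhere, and have no other singularities.
\end{defn}

We show that this number is a universal polynomial in $L^2,LK,K^2,c_2(S)$ when $L$ is $\ell$-very ample, with $\ell$ depending only on $\delta$ and $\bm$. In generating functions, $N_\delta(S,L;\bm)$ stands for this polynomial. For $r=0$ we write $N_\delta(S,L)$.

Let $D=q\frac{d}{dq}$ and $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$. Let $G_{2k}$ be the Eisenstein series whose coefficient of $q^n$ is $\sigma_{2k-1}(n)$ for $n\geq 1$. A \emph{quasimodular form of weight at most $w$} is an element of $\Q[G_2,G_4,G_6]$ all of whose homogeneous parts have weight at most $w$.

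\begin{thm}[\cite{Tz}]\label{GYZ}
There are universal power series $B_1,B_2$ such that
$$
\sum_{\delta\geq0}N_\delta(S,L)\,(DG_2)^\delta=\frac{(DG_2/q)^{\chi(L)}\,B_1^{K^2}B_2^{LK}}{(\Delta\, D^2G_2/q^2)^{\chi(\CO_S)/2}} .
$$
\end{thm}

One can try to apply this theorem on the blowup of $S$ at the $p_i$. The relevant line bundle has degree $m_i$ on the exceptional curve $E_i$, so the criterion of \cite{KST} applies only for $\delta\leq\min m_i$. For larger $\delta$ the linear system contains curves with $E_i$ as a component, of multiplicity growing with $\delta$. The results of \cite{LT,Re} give universal polynomials for arbitrary singularities whose positions are not fixed, but no closed formulas. Quasimodularity is known for descendent Gromov--Witten invariants of K3 surfaces \cite{MPT}.

To state our formula, let
$$
\zeta(v)=\sum_{k\geq1}\frac{q^{k/2}}{1-q^k}\,(v^k-v^{-k}),\qquad \zeta'(v)=v\frac{d\zeta}{dv},
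$$
and define
\begin{equation}\label{Hdef}
H_m(q)=\frac{1}{2^m\,m!}\,\CT\left[\ \prod_{i=1}^m\zeta'(v_i)^2\cdot\det\left(\frac{1}{1+\zeta(v_i)-\zeta(v_j)}\right)_{i,j=1}^m\right].
\end{equation}
Here we expand in powers of $q^{1/2}$, and $\CT$ is the constant term in $v_1,\dots,v_m$. We set $H_0=1$. Our main result is the following.

\begin{thm}[Theorem \ref{main}]\label{mainintro}
For all $S$, $L$ and $\bm$,
$$
\sum_{\delta\geq0}N_\delta(S,L;\bm)\,(DG_2)^\delta=\frac{(DG_2/q)^{\chi(L)}\,B_1^{K^2}B_2^{LK}}{(\Delta\, D^2G_2/q^2)^{\chi(\CO_S)/2}}\ \prod_{i=1}^r\frac{H_{m_i}}{(DG_2)^{m_i(m_i+1)/2}} .
$$
\end{thm}

Formula (\ref{Hdef}) is an infinite sum, and it does not show any modularity. Define $T_n$ by
\begin{equation}\label{Tdef}
H(\xi):=\sum_{m\geq0}H_m\,\xi^m=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,T_n\,\xi^n\Big).
\end{equation}

\begin{thm}[Theorem \ref{recursion} and Corollary \ref{qmod}]\label{qmodintro}
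The series $T_n$ is a quasimodular form of weight at most $3n+1$, given by an explicit finite recursion. The series $H_m$ is a quasimodular form of weight at most $4m$, and its part of weight $4m$ is $(DG_2)^m/m!$.
\end{thm}

On a K3 surface the series $B_1,B_2$ drop out, and Lagrange inversion gives:

\begin{cor}
If $S$ is a K3 surface, then $N_\delta(S,L;\bm)$ is the coefficient of $q^{L^2/2}$ in
$$
(DG_2)^{\chi(L)-1-\delta-M}\,H_{m_1}\cdots H_{m_r}/\Delta .
$$
\end{cor}

The conjecture in \cite{GK} is stated with an additional variable $y$, for tropical refined counts on toric surfaces. The theorems above prove the case $y=1$, which counts complex curves, on all surfaces. We do not treat $y\neq1$.

\subsection{Idea of the proof}

The last step of our proof resembles the method by which Ayers and Smirnov \cite{AS} computed a descendent series of $\mathrm{Hilb}^n(\C^2)$. They enlarge the framing by one line with equivariant parameter $a$, and a rigidity theorem determines the enlarged series. Sending $a$ to infinity or zero leaves a linear equation for the original series. They solve it by inverting an explicit exponential operator.

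We first turn the multiple point into a descendent of framed type. Let $Z\subset S$ be a finite subscheme. If the socle of $\CO_Z$ at $p$ has dimension at least $m$, then every curve containing $Z$ has multiplicity at least $m$ at $p$. We therefore count subschemes of curves together with an $m$-dimensional subspace of the socle. Such subspaces lie in a Grassmannian whose framing is a term of a resolution of the ideal of $Z$. Integration over this Grassmannian gives a descendent $\tau_m$ on $S^{[n]}$.

Let $z$ record the length of $Z$. Proposition \ref{reduction} shows that $N_\delta(S,L;\bm)$ is a leading coefficient at $z=1$ of the series of integrals with the insertions $\tau_{m_i}$. These insertions factorize and can be evaluated in theta functions. This gives:

\begin{prop}[Proposition \ref{limit}]
The normalized expectation of $\tau_m$ satisfies
$$
\lim_{z\to1}\,(1-z)^{-2m}\langle\tau_m\rangle=H_m .
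$$
\end{prop}

Theorem \ref{mainintro} follows. To sum the series $H(\xi)$, we add one line of weight $a$ to the framing and obtain a series $H(\xi;a)$.

\begin{prop}[Proposition \ref{framing}]
For an explicit function $g$, the difference
$$
H(\xi;a)-\xi\,g(a)\,H(\xi;a-1)
$$
has no singularities near $a=0$. As $a\to\infty$, we have $H(\xi;a)=H(\xi)+a^{-1}\xi\partial_\xi H(\xi)+O(a^{-2})$.
\end{prop}

By Liouville's theorem, solutions of this equation are determined by their polynomial parts at infinity. This is loosely analogous to the large framing vanishing used in \cite{AS}. The solutions are obtained from polynomials by an explicit exponential operator $\mathsf U$, which resembles the fusion operator. Inverting the polynomial part of $\mathsf U$ and letting $a\to\infty$ gives Theorem \ref{qmodintro}.

\section{Acknowledgements}

The strategy of Section \ref{sec:qmod} resembles that of \cite{AS}. Counting nodal curves by Euler characteristics of relative Hilbert schemes is due to Kool, Shende and Thomas \cite{KST}, building on \cite{PT}. Weighting ideals by their number of generators goes back to Oblomkov and Shende \cite{OS}. The spaces $\Gr_n$ occur in the work of Nakajima and Yoshioka on blowups \cite{NY}. Proposition \ref{equation} is a form of Nekrasov's Dyson--Schwinger equation \cite{Ne}. Its elliptic solution is modeled on \cite{KKN}, and the change of variables (\ref{hdef}) appears in \cite{GS}. In the language of \cite{SW}, the ratio $H(\xi;a)/H(\xi)$ is a Baker function.

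\section{Background}

\subsection{Hilbert schemes}

A line bundle $L$ is \emph{$\ell$-very ample} if $H^0(L)\to H^0(L|_Z)$ is onto for every subscheme $Z$ of length $\ell+1$. For $\alpha\in K(S)$, let $\alpha^{[n]}\in K(S^{[n]})$ be the tautological class. We use the following universality theorem, in which the surface may be disconnected.

\begin{thm}[Section 4 of \cite{EGL}]\label{EGL}
Let $\alpha_1,\dots,\alpha_s\in K(S)$ have fixed ranks. The integral over $S^{[n]}$ of a polynomial in the Chern classes of $TS^{[n]}$ and of the $\alpha_i^{[n]}$ is a universal polynomial in the Chern numbers of $(S,\alpha_1,\dots,\alpha_s)$.
\end{thm}

The universal ideal on $S\times S^{[n]}$ has a two-term locally free resolution. Restricting it to $\{p\}\times S^{[n]}$ gives a map of vector bundles $W_1\to W_0$ with $W_0-W_1=1-\CO_p^{[n]}$. In terms of Chern roots, put
\begin{equation}\label{Ydef}
Y(x)=\frac{\prod_{w\in W_0}(x-w)}{\prod_{w\in W_1}(x-w)}=\sum_{k\geq0}(-1)^kc_k(W_0-W_1)\,x^{1-k}.
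\end{equation}
The coefficients do not depend on $p$. We have $c_1(W_0-W_1)=0$, because $\CO_p^{[n]}$ is supported in codimension two.

\begin{lem}\label{HB}
Let $Z\in S^{[n]}$.
\begin{enumerate}
\item The kernel of $W_1\to W_0$ at $Z$ is the socle of $\CO_{Z,p}$. If it has dimension at least $m$, then $I_Z\subset\fm_p^m$.
\item The derivative $T_ZS^{[n]}\to\Hom(\ker,\mathrm{coker})$ of this map is onto. The same holds for the direct sum over several distinct points $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel is $\mathrm{Tor}_2(\CO_Z,\C_p)$, which is the socle by the Koszul resolution of $\C_p$. Near $p$, the resolution of $I_Z$ is the sum of a trivial complex and a minimal resolution. The latter is given by an $(s+1)\times s$ matrix $\mathsf M$ with entries in $\fm_p$, where $s$ is the dimension of the kernel. By the Hilbert--Burch theorem, the maximal minors of $\mathsf M$ generate $I_Z$. This proves (1).

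For any constant matrix $\mathsf M'$, the maximal minors of $\mathsf M+\varepsilon\mathsf M'$ define a flat first order deformation of $Z$ at $p$, resolved by $\mathsf M+\varepsilon\mathsf M'$. The derivative sends this deformation to $\mathsf M'$. Deformations at distinct points are independent, which proves (2).
\end{proof}

\subsection{Grassmannians of socles}

Let $\Gr_n$ be the space of tuples $(Z,U_1,\dots,U_r)$, where $Z\in S^{[n]}$ and $U_i$ is an $m_i$-dimensional subspace of the socle of $\CO_{Z,p_i}$. Write the Cauchy determinant as
$$
\sfC(x_1,\dots,x_m)=\det\Big(\frac1{1+x_i-x_j}\Big)=\frac{\prod_{i\neq j}(x_i-x_j)}{\prod_{i,j}(1+x_i-x_j)},
$$
and define the descendent
\begin{equation}\label{tau}
\tau_m=\frac1{m!}\Res\ \sfC(x_1,\dots,x_m)\prod_{i=1}^m\Big(-\frac{Y(x_i)}{Y(x_i-1)}\Big).
\end{equation}
Here $\Res$ is the coefficient of $(x_1\cdots x_m)^{-1}$. The factors $Y(x_i)$ are the Laurent polynomials (\ref{Ydef}). All other factors are expanded in nonnegative powers of the $x_i$.

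\begin{prop}\label{push}
The space $\Gr_n$ is smooth, and the pushforward of $c(T\Gr_n)$ to $S^{[n]}$ is $c(TS^{[n]})\,\tau_{m_1}\cdots\tau_{m_r}$.
\end{prop}

\begin{proof}
We treat one point; for several points one takes the fiber product. The space $\Gr_n$ is the zero locus of the natural section of $\Hom(U,W_0)$ on the Grassmann bundle $Gr(m,W_1)$. Derivatives of the section along the fiber span the maps from $U$ to the image of $W_1$. By Lemma \ref{HB}, the section is therefore transverse. Hence
$$
T\Gr_n=TS^{[n]}-\End(U)-\Hom(U,W_0-W_1).
$$
Let $x_1,\dots,x_m$ be the Chern roots of $U$. Then
$$
c(\End U)=\prod_{i,j}(1+x_i-x_j),\qquad c(\Hom(U,W_0-W_1))=\prod_i\big(-Y(x_i-1)\big).
$$
By the residue formula for Grassmann bundles, the pushforward of a symmetric function $F(x)$ times the Euler class of $\Hom(U,W_0)$ is
\begin{equation}\label{resform}
\frac1{m!}\Res\ F(x)\prod_{i\neq j}(x_i-x_j)\prod_iY(x_i).
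\end{equation}
Substitution gives (\ref{tau}).
\end{proof}

\subsection{Theta functions}

Let
$$
\theta(y)=(y^{1/2}-y^{-1/2})\prod_{k\geq1}\frac{(1-q^ky)(1-q^k/y)}{(1-q^k)^2},\qquad A=\theta'/\theta,\qquad P=-A',
$$
where a prime means $y\frac{d}{dy}$. The function $A$ satisfies $A(1/y)=-A(y)$ and $A(qy)=A(y)-1$, so $P(qy)=P(y)$. Its poles are the points of $q^{\mathbb Z}$. For $y=e^u$ we have
\begin{equation}\label{Aexp}
\theta=u-G_2u^3+O(u^5),\qquad A=\frac1u-2\sum_{k\geq1}G_{2k}\frac{u^{2k-1}}{(2k-1)!}.
\end{equation}
On the circle $y=q^{1/2}v$, $|v|=1$, we have
\begin{equation}\label{middle}
A=-\tfrac12-\zeta(v),\qquad P=\zeta'(v).
\end{equation}

Let $\mathcal X\subset\mathbb P^1$ be the complement of the discs $|x|<\rho$ and $|x-1|<\rho$, where $0<\rho\leq1/4$.

\begin{lem}\label{cover}
Let $q$ and $\kappa-\frac12$ be small, and put $x=A(y)+\kappa$.
\begin{enumerate}
\item There is an inverse function $y(x)$ near $\mathcal X$. It is holomorphic in $(x,q,\kappa)$, and it equals $x/(x-1)$ at $(q,\kappa)=(0,\frac12)$.
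\item Let $q\neq0$. The curves $y(x)$ and $q\,y(x+1)$, for $|x|=\rho$, bound an annulus $\Omega$. The function $x$ maps $\Omega$ properly and with degree two onto the disc $|x|<\rho$.
\item If $\gamma$ is holomorphic near $\overline\Omega$, then every symmetric polynomial in $\gamma(y(x))$ and $\gamma(q\,y(x+1))$ extends holomorphically to this disc. For $F$ holomorphic near the closed disc,
\begin{equation}\label{toCT}
\frac1{2\pi i}\oint_{|x|=\rho}F(x)\,\gamma(y(x))\,dx=-\CT\big[F(x)\,\gamma(y)\,\zeta'(v)\big]_{y=q^{1/2}v}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
At $(q,\kappa)=(0,\frac12)$ we have $x=y/(y-1)$, and the preimage of $\mathcal X$ is compact in $\C^\times$. This gives (1). The annulus $\Omega$ contains no pole of $A$. Since $A(qy)=A(y)-1$, each of its two boundary curves maps onto the circle $|x|=\rho$ with degree one. The argument principle gives (2).

The symmetric polynomials in (3) are symmetric functions on the fibers of a proper map, so they extend. For (\ref{toCT}), write $dx=-P\,dy/y$, move the contour inside $\Omega$ to $|y|=|q|^{1/2}$, and use (\ref{middle}).
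\end{proof}

\section{Results for relative Hilbert schemes}

In this section $k=\delta+M$ and $d=k-|\bm|$, and $\Lambda\subset|L|$ is a general linear system of dimension $k$. A curve is \emph{admissible} if it has multiplicity at least $m_i$ at each $p_i$. For sufficiently ample $L$, the admissible curves of $\Lambda$ form a general $\delta$-dimensional subsystem of $|L\otimes\prod\fm_{p_i}^{m_i}|$.

\subsection{Singularities of admissible curves}

Write $\delta(C)$ for the sum of the $\delta$-invariants of a reduced curve $C$.

\begin{lem}\label{genus}
There is an $\ell$, depending only on $\delta$ and $\bm$, with the following property. If $L$ is $\ell$-very ample, then every admissible $C\in\Lambda$ is reduced and has $\delta(C)\leq d$. Equality holds exactly for the curves counted by $N_\delta(S,L;\bm)$, and there are finitely many of these.
\end{lem}

\begin{proof}
Having a point of multiplicity at least $e$ is a condition of codimension at least $e(e+1)/2-2$, if $L$ is sufficiently ample in terms of $e$. So the multiplicities of the curves in $\Lambda$ are bounded in terms of $k$.

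For an admissible $C$, let $\mathcal K(C)$ consist of the $p_i$ and of all points $Q$, proper or infinitely near, at which the strict transform of $C$ has multiplicity $e_Q\geq2$. Let $\mathcal K\subset\mathcal K(C)$ be closed under taking predecessors, and suppose that it consists of the $p_i$ and at most $d+1$ other points. Only finitely many combinatorial types of such weighted clusters occur.

The weights $e_Q$ satisfy the proximity inequalities. Hence the ideal of curves passing through $\mathcal K$ has colength $\sum e_Q(e_Q+1)/2$, see Section 4.7 of \cite{CA}. These conditions are independent on $|L|$ for $\ell$ large. A proper point other than the $p_i$ moves with two parameters, and an infinitely near point with at most one. The locus of curves with a cluster of the given type meets the general system $\Lambda$, so its codimension is at most $k$. Therefore
$$
\sum_{Q\in\mathcal K}\binom{e_Q}{2}+\sum_ie_{p_i}+\sum_{\substack{Q\text{ proper}\\ Q\neq p_i}}(e_Q-2)+\sum_{Q\text{ infinitely near}}(e_Q-1)\ \leq\ d+|\bm| .
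$$
In particular $\sum_{Q\in\mathcal K}\binom{e_Q}{2}\leq d$, so $\mathcal K$ cannot contain $d+1$ other points. Thus $\mathcal K(C)$ is finite and $C$ is reduced. Taking $\mathcal K=\mathcal K(C)$ gives $\delta(C)\leq d$.

If equality holds, then $e_{p_i}=m_i$, the cluster has no infinitely near points, and its other points are $\delta$ double points. This locus has codimension at least $k$, so it meets $\Lambda$ in a finite set. For $\ell$ large the tangent cones at these points can be prescribed independently. A nonreduced tangent cone is then one more condition, and it does not occur in $\Lambda$. Conversely, the curves counted by $N_\delta(S,L;\bm)$ have $\delta(C)=d$.
\end{proof}

\subsection{Local series}

Let $\CO$ be the complete local ring of a reduced curve on $S$ at a point, with $\beta$ branches. For an ideal $I\subset\CO$ of finite colength, let $s(I)$ be the dimension of the socle of $\CO/I$. For $m\geq0$, define the integral with respect to Euler characteristic
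$$
\mathsf L_m(z)=\int z^{\dim\CO/I}\binom{s(I)}{m}\,d\chi(I).
$$

\begin{lem}\label{local}
The series $(1-z)^\beta\,\mathsf L_m(z)$ is a polynomial whose degree is bounded in terms of the $\delta$-invariant of $\CO$. Its value at $z=1$ is $1$ for a node with $m=0$, and for an ordinary $m$-fold point with $m\geq1$.
\end{lem}

\begin{proof}
Let $\widetilde\CO=\prod_j\C[[t_j]]$ be the normalization. Write the conductor as $t^c\widetilde\CO$, and let $\fm\widetilde\CO=t^e\widetilde\CO$, with $c,e\in\mathbb N^\beta$. Say that $I$ has type $\nu$ if $I\widetilde\CO=t^\nu\widetilde\CO$, and let $\mathsf L^\nu$ be the contribution of these ideals. Such an ideal contains an element of order $\nu$. So its colength is at most $|\nu|$, and $\mathsf L^\nu$ is a polynomial of degree at most $|\nu|$.

Let $\hat t_j\in\widetilde\CO$ equal $t_j$ on the $j$-th branch and $1$ on the others. If $f\in\widetilde\CO$ has order at least $c_j$ on the $j$-th branch, then $\hat t_jf-f$ lies in the conductor. In this case $f\in\CO$ if and only if $\hat t_jf\in\CO$.

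Suppose that $\nu_j\geq c_j+e_j$. Then all elements of $I$ and of $(I:\fm)$ have order at least $c_j$ on the $j$-th branch. Hence $I\mapsto\hat t_jI$ is a bijection onto the ideals whose type has $\nu_j$ increased by one. It raises the colength by one and preserves $s(I)$. Summing geometric series gives
$$
(1-z)^\beta\,\mathsf L_m=\sum_{\nu\leq c+e}(1-z)^{\#\{j\,:\,\nu_j<c_j+e_j\}}\,\mathsf L^\nu .
$$
Now $|c|$ is twice the $\delta$-invariant, and $|e|$ and $\beta$ are bounded in terms of it. This proves the first claim, and shows that the value at $z=1$ is $\mathsf L^{c+e}(1)$.

For a node, the ideals of type $c+e$ form a point and a copy of $\C^\times$, so the value is $1$.

For an ordinary $m$-fold point, choose $f\in\fm$ of order one on every branch. If $I$ has type $c+e$, every element of the total ring of fractions that multiplies $\fm$ into $I$ lies in $\CO$. The socle $(I:\fm)/I$ is contained in $f^{-1}I/I$, which has dimension $m$. The two are equal exactly when $(\fm/f)I\subset I$, that is, when $I$ is a module over $\CO[\fm/f]=\widetilde\CO$. So only $I=t^{c+e}\widetilde\CO$ contributes, and its weight is $1$.
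\end{proof}

\subsection{Reduction to descendents}

Let $h$ be a variable, and let $l_1,\dots,l_n$ be the Chern roots of $L^{[n]}$. Put
$$
f(x)=\frac{x+h}{1+x+h},\qquad\omega_n=c(TS^{[n]})\prod_{j=1}^nf(l_j),\qquad\mathsf Z=\sum_{n\geq0}z^n\int_{S^{[n]}}\omega_n .
$$
For a series $F$ in the coefficients of $Y(x)$, define
$$
\langle F\rangle=\mathsf Z^{-1}\sum_{n\geq0}z^n\int_{S^{[n]}}\omega_n\,F\ \in\ \Q[[z,h]].
$$
Introduce the variables
\begin{equation}\label{tdef}
X=\frac{h}{1+h},\qquad t=\frac{X}{(1-z)^2}.
\end{equation}

\begin{prop}\label{reduction}
The series
$$
\mathsf F_\bm(z,t)=(1-z)^{-L(L+K)-2|\bm|}\ \frac{\mathsf Z\,\langle\tau_{m_1}\cdots\tau_{m_r}\rangle}{(1-X)^2}
$$
lies in $\Q[z][[t]]$, and
$$
\mathsf F_\bm(1,t)=t^M\sum_{\delta\geq0}N_\delta(S,L;\bm)\,t^\delta .
$$
More precisely, the coefficient of $t^{M+\delta}$ in $\mathsf F_\bm(1,t)$ is a universal polynomial. It equals the number of curves whenever $L$ is $\ell$-very ample, with $\ell$ depending only on $\delta$ and $\bm$.
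\end{prop}

\begin{proof}
Let $\mathcal C_n\subset\Gr_n\times\Lambda$ be the locus where $Z$ is contained in the curve $C$. Put
$$
\mathsf E(z)=(1-z)^{-L(L+K)+2d}\sum_{n\geq0}z^n\chi(\mathcal C_n).
$$

We first compute $\mathsf E$ fiberwise over $\Lambda$, with $L$ as in Lemma \ref{genus}. By Lemma \ref{HB}, only admissible curves contribute. Let $C$ be admissible, and let $\Sigma$ consist of its singular points and the $p_i$. The series of the fibers over $C$ is $(1-z)^{-\chi(C\setminus\Sigma)}$ times a product of local series. The local series is $\mathsf L_{m_i}$ at $p_i$ and $\mathsf L_0$ at the other points of $\Sigma$. Passing to the normalization gives
$$
\chi(C\setminus\Sigma)=-L(L+K)+2\delta(C)-\sum_{Q\in\Sigma}\beta_Q .
$$
So $C$ contributes $(1-z)^{2(d-\delta(C))}\prod_{Q\in\Sigma}(1-z)^{\beta_Q}\mathsf L_Q$, where $\mathsf L_Q$ is the local series at $Q$. By Lemmas \ref{genus} and \ref{local}, $\mathsf E$ is a polynomial with $\mathsf E(1)=N_\delta(S,L;\bm)$. Its degree is at most some $n_0$ depending only on $\delta$ and $\bm$.

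Next, $\mathcal C_n$ is the zero locus of a section of $L^{[n]}\boxtimes\CO(1)$. If $L$ is $n$-very ample, the corresponding locus in $\Gr_n\times|L|$ is a projective bundle over $\Gr_n$. The section is then transverse for general $\Lambda$. With $h$ the hyperplane class, Proposition \ref{push} gives
$$
\chi(\mathcal C_n)=\int_{S^{[n]}\times\Lambda}(1+h)^{k+1}\omega_n\prod_i\tau_{m_i}=[X^k]\ \frac1{(1-X)^2}\int_{S^{[n]}}\omega_n\prod_i\tau_{m_i}.
$$
Therefore $[t^k]\,\mathsf F_\bm\equiv\mathsf E\pmod{z^{n+1}}$ if $L$ is also $n$-very ample.

By Theorem \ref{EGL}, the coefficient of $t^kz^n$ in $\mathsf F_\bm$ is a universal polynomial in the Chern numbers. For $n>n_0$ it vanishes when $L$ is twisted by any high power of an ample bundle. So it vanishes for all $L$. Thus $[t^k]\,\mathsf F_\bm$ is a polynomial of degree at most $n_0$, and it equals $\mathsf E$ once $L$ is also $n_0$-very ample.

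If $k<M$ and $L$ is sufficiently ample, a general system of dimension $k$ has no admissible curves. The same argument then gives $[t^k]\,\mathsf F_\bm=0$.
\end{proof}

\section{Results for the descendents $\tau_m$}

\subsection{Factorization}

\begin{lem}\label{factor}
For series $F,F'$ in the coefficients of $Y(x)$, we have $\langle FF'\rangle=\langle F\rangle\langle F'\rangle$.
\end{lem}

\begin{proof}
Only terms of cohomological degree at most $4n$ matter on $S^{[n]}$, so we may assume that $F$ and $F'$ are polynomials. Work on $S\sqcup S$, with $L$ on both components. Evaluate $F$ on the Chern classes of $-\CO_p^{[n]}$, and $F'$ on those of $-\CO_{p'}^{[n]}$.

If $p$ and $p'$ lie on the same component, the generating function of the integrals of $\omega_nFF'$ is $\mathsf Z^2\langle FF'\rangle$. If they lie on different components, it is $\mathsf Z^2\langle F\rangle\langle F'\rangle$. The Chern numbers are the same in the two cases, so the two series agree by Theorem \ref{EGL}.
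\end{proof}

Put $\mathcal Y(x)=\langle Y(x)\rangle$ and $R(x)=\mathcal Y(x)/\mathcal Y(x-1)$. The coefficients of $R$ as a series in $z,h$ are holomorphic on $\mathbb P^1\setminus\{0,1\}$. By Lemma \ref{factor},
\begin{equation}\label{tauR}
\langle\tau_m\rangle=\frac1{m!\,(2\pi i)^m}\oint_{|x_i|=\rho}\sfC(x_1,\dots,x_m)\prod_{i=1}^m\big(-R(x_i)\big)\,dx_i .
\end{equation}

\subsection{An equation for the descendents}

\begin{prop}\label{equation}
The series $R$ has the following properties.
\begin{enumerate}
\item $R\equiv x/(x-1)\pmod z$, and $R=x/(x-1)+O(x^{-3})$ at infinity.
\item $R(x)R(x+1)$ is regular at $x=0$.
\item $R(x)+zf(x)R(x+1)$ is regular at $x=0$.
\end{enumerate}
It is the only series in $z,h$ with these properties whose coefficients are holomorphic on $\mathbb P^1\setminus\{0,1\}$.
\end{prop}

\begin{proof}
Property (1) holds because $\mathcal Y\equiv x\pmod z$ and $\mathcal Y=x+O(x^{-1})$. Property (2) holds because the product equals $\mathcal Y(x+1)/\mathcal Y(x-1)$.

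For (3), take $r=1$ and $m_1=1$. Then $\Gr_{n+1}$ is the variety of pairs $Z\subset Z'$ of lengths $n$ and $n+1$ with $I_Z/I_{Z'}\cong\C_p$. Let $\mathcal L$ be the line bundle $I_Z/I_{Z'}$. For $j\geq0$, we integrate $c(T\Gr_{n+1})\,c_1(\mathcal L)^j\prod_{i=1}^{n+1}f(l_i)$ in two ways. Since $\mathcal L\cong U$, pushing forward to $S^{[n+1]}$ by (\ref{resform}) gives
$$
-\int_{S^{[n+1]}}\omega_{n+1}\,\Res\ x^j\,\frac{Y(x)}{Y(x-1)} .
$$

Over $S^{[n]}$, the same variety is the zero locus of $W_1\to\mathcal L$ in the bundle of one-dimensional quotients $\mathcal L$ of $W_0$. This section is transverse by Lemma \ref{HB}. So the tangent class is $TS^{[n]}+\Hom(W_0-W_1,\mathcal L)-1$. Its Chern class is $c(TS^{[n]})\,Y(x+1)$, where $x=c_1(\mathcal L)$. We have $L^{[n+1]}=L^{[n]}+\mathcal L$, and the pushforward of $F(x)$ is $\Res F(x)/Y(x)$. The integral is therefore
$$
\int_{S^{[n]}}\omega_n\,\Res\ x^jf(x)\,\frac{Y(x+1)}{Y(x)} .
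$$
Multiplying by $z^{n+1}$, summing over $n$ and using Lemma \ref{factor} gives (3).

For uniqueness, let $z^j\varepsilon(x)$ be the lowest term in $z$ of the difference of two solutions, so $j\geq1$. By (3), $\varepsilon$ is regular at $0$. By (2),
$$
\frac{x+1}{x}\,\varepsilon(x)+\frac{x}{x-1}\,\varepsilon(x+1)
$$
is regular at $0$, so $\varepsilon$ has at most a double pole at $1$. Since $\varepsilon=O(x^{-3})$ at infinity, $\varepsilon=0$.
\end{proof}

\subsection{Solution in theta functions}

Make the change of variables
\begin{equation}\label{hdef}
h=-D\log\theta(z)=\sum_{n,j\geq1}n\,q^{nj}\,(z^j-2+z^{-j}),\qquad q=zw .
\end{equation}
The function $h$ is holomorphic in $(z,w)$ near the origin. It is divisible by $w$ and equals $w/(1-w)$ at $z=0$. Hence $\Q[[z,h]]=\Q[[z,w]]$. The heat equation for $\theta$ reads
\begin{equation}\label{heat}
\theta''(z)/\theta(z)=-2h-6G_2 .
\end{equation}
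Put
$$
x=A(y)+A(z)+1-h,\qquad\Phi(y)=\frac{\theta(yz)}{\theta(y)\theta(z)},\qquad\gamma(y)=\frac{x+h}{\Phi(y)} .
$$
The constant $\kappa=A(z)+1-h$ is holomorphic in $(z,w)$ and equals $\frac12$ at $z=0$, so Lemma \ref{cover} applies. Note that $\Phi(qy)=z^{-1}\Phi(y)$.

\begin{prop}\label{solution}
The series $R(x)$ is the Taylor expansion of $\gamma(y(x))$ in $z,w$.
\end{prop}

\begin{proof}
By the product formula for $\theta$, the function $\Phi(y(x))$ is holomorphic in $(z,w)$ for finite $x\in\mathcal X$. At $z=0$ we have $y=x/(x-1)$ and
$$
\Phi=\frac{1-w/y}{(1-w)(y-1)}=\frac{(x-1)(x+h)}{x}.
$$
So $\widetilde R(x)=\gamma(y(x))$ is holomorphic for $x\in\mathcal X$ and $(z,w)$ small, and it equals $x/(x-1)$ at $z=0$. As $\rho$ can be arbitrarily small, its Taylor coefficients are holomorphic on $\mathbb P^1\setminus\{0,1\}$. We check the remaining conditions of Proposition \ref{equation}.

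For $y=e^u$, formulas (\ref{Aexp}) and (\ref{heat}) give
$$
\Phi=A(y)+A(z)-hu+O(u^2)=\frac{(x-1)(x+h)}{x}+O(x^{-2}).
$$
This proves (1).

Now let $zw\neq0$. In $\Omega$ the function $\Phi$ has no poles and one simple zero, at $y=q/z$. At this point $x=-h$. So $\gamma$ is holomorphic in $\Omega$. With $y=y(x)$ and $y^*=q\,y(x+1)$, we have
$$
\gamma(y)=\widetilde R(x),\qquad\gamma(y^*)=zf(x)\,\widetilde R(x+1).
$$
Lemma \ref{cover} now gives (3). The product $\Phi(y)\Phi(y^*)$ extends to the disc, where its only zero is a simple zero at $x=-h$. Hence
$$
\widetilde R(x)\widetilde R(x+1)=\frac{(x+h)(x+h+1)}{z\,\Phi(y)\Phi(y^*)}
$$
is holomorphic in the disc, which gives (2).
\end{proof}

\subsection{The limit $z\to1$}

\begin{prop}\label{limit}
As a series in $q$, the expression $(1-z)^{-2m}\langle\tau_m\rangle$ has coefficients in $\Q[z^{\pm1}]$. Its value at $z=1$ is $H_m$.
\end{prop}

\begin{proof}
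By (\ref{tauR}), Proposition \ref{solution} and (\ref{toCT}),
\begin{equation}\label{tauCT}
\langle\tau_m\rangle=\frac1{m!}\CT\Big[\sfC\big(\zeta(v_1),\dots,\zeta(v_m)\big)\prod_i\zeta'(v_i)\,\gamma(q^{1/2}v_i)\Big].
\end{equation}
We used that $\sfC$ is unchanged by translations and by a simultaneous change of sign. The expansion in $w$ can be computed by expanding in $q^{1/2}$ at fixed $z\neq0$.

On the circle $y=q^{1/2}v$, the product formula shows that $(z-1)\Phi$ is a series in $q^{1/2}$ with constant term $1$ and coefficients in $\Q[z^{\pm1},v^{\pm1}]$. The series $(z-1)(x+h)$ has coefficients in the same ring. Hence so does $\gamma$.

Put $z=e^c$, and write $A=A(y)$ and $P=P(y)$. By (\ref{Aexp}),
\begin{align*}
c\,\Phi&=1+cA+c^2\big(\tfrac12(A^2-P)+G_2\big)+O(c^3),\\
c\,(x+h)&=1+c(A+1)-2G_2c^2+O(c^3).
\end{align*}
Dividing, we get
$$
\gamma=1+c+c^2\big(\tfrac12P-\tfrac12A^2-A-3G_2\big)+O(c^3).
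$$
For every power series $F$ we have $\CT[F(\zeta)\zeta']=0$. So, by (\ref{middle}), any polynomial in $A$ may be subtracted from $\gamma$ in (\ref{tauCT}). We may therefore replace $\gamma$ by $\frac12c^2\zeta'+O(c^3)$. Comparison with (\ref{Hdef}) gives $\langle\tau_m\rangle=c^{2m}H_m+O(c^{2m+1})$, coefficientwise in $q$.
\end{proof}

\begin{thm}\label{main}
For $t=DG_2$ we have
$$
t^M\sum_{\delta\geq0}N_\delta(S,L;\bm)\,t^\delta=H_{m_1}\cdots H_{m_r}\sum_{\delta\geq0}N_\delta(S,L)\,t^\delta .
$$
Together with Theorem \ref{GYZ}, this proves Theorem \ref{mainintro}.
\end{thm}

\begin{proof}
By Lemma \ref{factor},
$$
\mathsf F_\bm(z,t)=\mathsf F_\emptyset(z,t)\prod_i(1-z)^{-2m_i}\langle\tau_{m_i}\rangle .
$$
By (\ref{tdef}) and (\ref{hdef}), $t$ lies in $q\,\Q[z^{\pm1}][[q]]$. Its value at $z=1$ is $\sum_{n,j}nj^2q^{nj}=DG_2$. By Propositions \ref{reduction} and \ref{limit}, all factors in the identity lie in $\Q[z^{\pm1}][[q]]$. Set $z=1$.
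\end{proof}

\section{Derivation of quasimodularity}\label{sec:qmod}

\subsection{Enlarging the framing}

In this section $q\neq0$ is small and $x=A(y)+\frac12$. Put
$$
g(x)=-\tfrac12P(y(x)).
$$
This function is holomorphic near $\mathcal X$, apart from a double pole at infinity. We call a function \emph{regular} if it extends holomorphically from the circle $|x|=\rho$ to the disc. Since $P(qy)=P(y)$, Lemma \ref{cover} shows that
\begin{equation}\label{powers}
g(x)^n+g(x+1)^n\quad\text{is regular for all }n\geq1 .
\end{equation}
By (\ref{toCT}), $H_m$ is the integral (\ref{tauR}) with $g$ in place of $-R$.

Adding a line of weight $a$ to the framing $W_1$ divides $Y(x)$ by $x-a$. This multiplies the integrand of (\ref{tau}) by $\prod_i(1+\frac1{a-x_i})$. Accordingly, for $|a|>\rho$ we define
$$
H_m(a)=\frac1{m!\,(2\pi i)^m}\oint_{|x_i|=\rho}\sfC(x_1,\dots,x_m)\prod_{i=1}^m\Big(1+\frac1{a-x_i}\Big)g(x_i)\,dx_i ,
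$$
and $H(\xi;a)=\sum_mH_m(a)\,\xi^m$. The contours can be shrunk slightly, so $H_m(a)$ is holomorphic near $\{|a|\geq\rho\}$. All series in $\xi$ are formal.

\begin{prop}\label{framing}
The series $H(\xi;a)-\xi\,g(a)\,H(\xi;a-1)$ is regular in $a$. As $a\to\infty$,
\begin{equation}\label{ainfty}
\frac{H(\xi;a)}{H(\xi)}=1+\frac1a\sum_{n\geq1}(-1)^{n-1}T_n\,\xi^n+O(a^{-2}).
\end{equation}
\end{prop}

\begin{proof}
We have $H_m(a)=(1+m/a)H_m+O(a^{-2})$, which gives (\ref{ainfty}) by (\ref{Tdef}).

Take $|a|$ slightly larger than $\rho$, and move the contours past $a$ one at a time. The final integral is regular in $a$. The residue at $x_i=a$ contributes $g(a)$ times an integral over the remaining variables. In that integral $x_j$ carries the factor
$$
\frac{(a-x_j)(x_j-a)}{(1+a-x_j)(1+x_j-a)}\Big(1+\frac1{a-x_j}\Big)=1+\frac1{a-1-x_j},
$$
which has no pole at $x_j=a$. So each of the $m$ residues contributes $\frac1m\,g(a)H_{m-1}(a-1)$.
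\end{proof}

\subsection{The exponential operator}

\begin{lem}
For each $n\geq1$ there is a function $\pi_n(x)$, holomorphic near $\{|x|\geq\rho\}$ and meromorphic at infinity, such that
\begin{equation}\label{pin}
\pi_n(x)-\pi_n(x-1)=g(x)^n
\end{equation}
and the Laurent expansion of $\pi_n$ at infinity has constant term zero.
\end{lem}

\begin{proof}
Let $r_n$ be the part of the Laurent expansion of $g^n$ on $|x|=\rho$ with negative exponents. By (\ref{powers}), the function $g(x)^n-r_n(x)+r_n(x-1)$ extends over both discs, so it is a polynomial. Write this polynomial as $b(x)-b(x-1)$, with $b$ a polynomial and $b(0)=0$. Then $\pi_n=r_n+b$ has the required properties.
\end{proof}

Define $e_j(x)$ by
\begin{equation}\label{edef}
\psi(x)=\sum_{j\geq0}e_j(x)\,\xi^j=\exp\Big(\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\,\pi_n(x)\,\xi^n\Big),
\end{equation}
and define an operator on $\varphi\in\C[x][[\xi]]$ by
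$$
(\mathsf U\varphi)(x)=\sum_{j\geq0}\xi^j\,e_j(x)\,\varphi(x-j).
$$
Let $[\,\cdot\,]_+$ denote the polynomial part of a Laurent expansion at infinity. The operator $[\mathsf U\,\cdot\,]_+$ is the identity modulo $\xi$, so it is invertible. The solution $\varphi=\sum\varphi_n\xi^n$ of $[\mathsf U\varphi]_+=1$ is given by
\begin{equation}\label{phidef}
\varphi_0=1,\qquad\varphi_n(x)=-\Big[\sum_{j=1}^ne_j(x)\,\varphi_{n-j}(x-j)\Big]_+ .
\end{equation}

\begin{thm}\label{recursion}
With $\varphi$ as in (\ref{phidef}), we have $H(\xi;x)=H(\xi)\,(\mathsf U\varphi)(x)$. Consequently
\begin{equation}\label{Tformula}
T_n=(-1)^{n-1}\,[x^{-1}]\ \sum_{j=1}^ne_j(x)\,\varphi_{n-j}(x-j),
\end{equation}
where the coefficient is taken in the expansion at infinity.
\end{thm}

\begin{proof}
By (\ref{pin}) we have $\psi(x)=(1+\xi g(x))\,\psi(x-1)$. That is,
$$
e_j(x)-g(x)\,e_{j-1}(x-1)=e_j(x-1).
$$
Hence
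$$
(\mathsf U\varphi)(x)-\xi g(x)\,(\mathsf U\varphi)(x-1)=\sum_{j\geq0}\xi^je_j(x-1)\,\varphi(x-j),
$$
and the right side is regular.

Put $F=\mathsf U\varphi-H(\xi;x)/H(\xi)$. Its coefficients are holomorphic near $\{|x|\geq\rho\}$ and vanish at infinity. By Proposition \ref{framing}, $F(x)-\xi g(x)F(x-1)$ is regular. If $F\neq0$, its lowest nonzero coefficient in $\xi$ is thus entire and vanishes at infinity, which is impossible. So $F=0$, and (\ref{Tformula}) follows from (\ref{ainfty}).
\end{proof}

\begin{cor}\label{qmod}
The series $T_n$ is a quasimodular form of weight at most $3n+1$. The series $H_m$ is a quasimodular form of weight at most $4m$, and its part of weight $4m$ is $(DG_2)^m/m!$.
\end{cor}

\begin{proof}
Say that a Laurent series at $x=\infty$ has weight at most $w$ if, for every $j$, its coefficient of $x^j$ is a quasimodular form of weight at most $w-j$. This defines a multiplicative filtration. It is preserved by integer shifts of $x$ and by $[\,\cdot\,]_+$.

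By (\ref{Aexp}), the inverse $u(x)$ of $x=A(e^u)+\frac12$ has weight at most $-1$, and $g$ has weight at most $2$. Equation (\ref{pin}) is triangular. For $j\neq0$, it expresses the coefficient of $x^j$ in $\pi_n$ as a $\Q$-linear combination of the coefficients of $x^i$ in $g^n$ with $i\geq j-1$. So $\pi_n$ has weight at most $2n+1\leq3n$.

By (\ref{edef}) and (\ref{phidef}), both $e_n$ and $\varphi_n$ have weight at most $3n$. By (\ref{Tformula}), $T_n$ has weight at most $3n+1$.

Finally, $T_1=H_1=\sum_kk^2q^k/(1-q^k)^2=DG_2$, and $3n+1<4n$ for $n\geq2$. The claims about $H_m$ follow from (\ref{Tdef}).
\end{proof}

\subsection{Examples}

The first three forms are
\begin{align*}
T_1&=DG_2,\\
T_2&=\tfrac1{12}DG_2-\tfrac13D^2G_2+\tfrac14DG_4,\\
T_3&=\tfrac1{30}DG_2-\tfrac16D^2G_2+\tfrac18DG_4+\tfrac18D^3G_2-\tfrac{17}{120}D^2G_4+\tfrac1{40}DG_6 .
\end{align*}
They give
\begin{align*}
H_2&=\tfrac12(T_1^2-T_2)=q^3+11q^4+45q^5+150q^6+\cdots,\\
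H_3&=\tfrac16T_1^3-\tfrac12T_1T_2+\tfrac13T_3=q^6+16q^7+\cdots .
\end{align*}

These can be checked against Theorem \ref{GYZ} on the blowup. In the range $\delta\leq m$, that theorem predicts that $H_m$ agrees with $q^{m(m+1)/2}B_2^m/B_1$. The values $B_1=1-q-5q^2+39q^3+\cdots$ and $B_2=1+5q+2q^2+35q^3+\cdots$ from \cite{Go} give
$$
B_2^2/B_1=1+11q+45q^2+151q^3+\cdots,\qquad B_2^3/B_1=1+16q+\cdots .
$$
For $m=2$ the first difference occurs at $\delta=3$, and it equals one. It accounts for the unique curve of the general $3$-dimensional system that has a triple point at $p$. On the blowup this curve contains the exceptional curve and has three nodes.

\end{document}
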